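\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LKID}{\mathtt{LKID}}
\newcommand{\CLKID}{\mathtt{CLKID}^{\omega}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\M}{\mathcal M}
\newcommand{\Gd}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\title{The Brotherston--Simpson Conjecture Holds Exactly\\ for Hydra-Free Trace Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brotherston and Simpson conjectured that the cyclic proof system CLKID-omega proves no more than LKID, classical logic with Martin-L\"of's induction rules. Berardi and Tatsuta refuted this with a statement called 2-Hydra, and the known general translations of cyclic proofs into inductive proofs assume arithmetic or a well-founded order. This paper determines which trace graphs admit a translation when nothing is assumed. We define a finite pattern, called a Hydra, and prove a dichotomy. If a trace graph has no Hydra, then every cyclic proof based on it has a conclusion provable in LKID, with the same signature and productions. If it has a Hydra, then some cyclic proof based on it, with the natural numbers as its only inductive predicate, has a conclusion that is false in a Henkin model. Thus Hydra-free cyclic proofs prove exactly the theorems of LKID, and no larger class of trace graphs does so. Hydra-freeness is PSPACE-complete, and it holds exactly when the descending traces can be chosen by countably many continuous functions.
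\end{abstract}

\section{Introduction}

There are two common ways to reason about an inductively defined predicate. In Martin-L\"of's style \cite{ML}, one supplies an induction formula and checks that the productions preserve it. In a cyclic proof, one only unfolds the predicate, and closes a branch when a sequent recurs. Soundness then depends on the \emph{global trace condition}: along every infinite path, some trace of inductive atoms must be unfolded infinitely often. Cyclic proofs are attractive for proof search because the induction formulas need not be guessed.

Brotherston and Simpson \cite{Br,BS} formalised the two styles as the systems $\LKID$ and $\CLKID$. They showed that every theorem of the first is a theorem of the second, and conjectured the converse. The converse holds in the presence of arithmetic, by results of Simpson \cite{Si} and of Berardi and Tatsuta \cite{BT17}, later refined by Das \cite{Das}. Direct translations are known when the target system has induction along a transitive well-founded order. They go back to Sprenger and Dam \cite{SD}, and were developed by Leigh and Wehr \cite{LW} and by Grotenhuis and Otten \cite{GO}. Without such resources the conjecture is false: Berardi and Tatsuta \cite{BT} found a statement about zero and successor, called 2-Hydra, that has a cyclic proof and fails in a Henkin model of $\LKID$.

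These results leave open where the boundary lies. Which cyclic arguments are explicit inductions in disguise, and which are not? Is 2-Hydra one of many unrelated counterexamples? The natural object to classify is the \emph{trace graph} of a proof. This is the finite structure on which the global trace condition is checked. It records which atoms descend from which, and where progress is guaranteed.

This paper gives the complete classification. We define a pattern in a trace graph, which we call a \emph{Hydra}. Roughly, it is a family of loops in which every persistent trace either makes no progress, or splits into two heads that run side by side for arbitrarily long before one of them is cut off. Our main result (Theorem~\ref{thm:main}) says the following of any trace graph $G$ that satisfies the global trace condition.
\begin{itemize}
\item If $G$ has no Hydra, then every cyclic proof with trace graph $G$ has a conclusion provable in $\LKID$. The signature and the productions are arbitrary, and no axiom, order or predicate is added.
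\item If $G$ has a Hydra, then some cyclic proof with trace graph $G$ has a conclusion that is not provable in $\LKID$. Its language consists of zero, successor, the natural number predicate and ordinary predicate symbols.
\end{itemize}
It follows that the Hydra-free cyclic proofs prove exactly the theorems of $\LKID$, and that Hydra-freeness is the weakest condition on trace graphs with this property. To our knowledge, no exact criterion of this kind was known before.

For the positive half we show that a Hydra-free graph contains a trace that can be followed with bounded lookahead. One induction fixes the value of this trace, and what remains is a Hydra-free graph with fewer traces. The idea of removing traces one at a time is related to the thread preservers of Ben-Amram and Lee \cite{BL}, which give an incomplete test for size-change termination \cite{LJB}. Here we need lookahead, and we must work without any order on the values. For the negative half we construct a Henkin model from an arbitrary Hydra. From \cite{BT} we take the idea of letting two heads descend along copies of $\ZZ$ at speeds one and two. Our model has infinitely many such copies, and we verify induction by Gaifman locality, where \cite{BT} uses quantifier elimination and a measure.

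We also obtain two side results. A graph is Hydra-free exactly when its descending traces can be chosen by countably many continuous functions of the path. Hydra-freeness is PSPACE-complete, as size-change termination is \cite{LJB}, and it remains so for graphs known to satisfy the global trace condition.

The paper is organised as follows. Section~\ref{sec:prelim} recalls Henkin models and cyclic proofs. Section~\ref{sec:graphs} defines trace graphs and Hydras. Section~\ref{sec:remove} removes a thread from a Hydra-free graph, and Section~\ref{sec:positive} derives the positive half. Section~\ref{sec:model} constructs the counter-model. Section~\ref{sec:main} proves the main theorem and the side results, and Section~\ref{sec:conclusion} concludes.

\section{Inductive Definitions, Henkin Models and Cyclic Proofs}\label{sec:prelim}

This section fixes terminology and recalls what we need from \cite{BS}.

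\subsection{Henkin Models of $\LKID$}

Let $\Sigma$ be a first-order signature with equality, whose predicate symbols are divided into ordinary ones and finitely many inductive ones. Let $\Phi$ be a finite set of \emph{productions}, that is, rules with atomic premises and an inductive atom as conclusion. For example, $\Phi_N$ has the production $N0$ and the production from $Nx$ to $Nsx$. The system $\LKID(\Sigma,\Phi)$ is the classical sequent calculus with equality, cut and substitution, extended by a right rule for each production and an induction rule for each inductive predicate. Sequents are pairs of finite sets of formulas.

Throughout, a \emph{definable set} in a structure is a finite disjoint union of relations that are first-order definable with parameters.

\begin{defi}[Facts and Henkin models]
Let $\M$ be a $\Sigma$-structure whose inductive predicates are closed under the productions. A \emph{fact} is an inductive predicate together with a tuple that satisfies it. A \emph{justification} of a fact is a production together with values for its variables, such that the conclusion denotes the fact and all premises are true. The facts denoted by the inductive premises are the \emph{premises} of the justification. We call $\M$ a \emph{Henkin model} if it satisfies:
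\begin{itemize}[leftmargin=3.5em]
\item[(Ind)] if a definable set of facts contains every fact that has a justification with all premises in the set, then it contains every fact.
\end{itemize}
\end{defi}

In a Henkin model every fact has a justification, by (Ind) for the set of justified facts. In \cite{BS} a Henkin model also carries a class of relations over which induction ranges. Every such class contains the definable relations, and these form such a class. So the underlying structures are exactly the ones above.

\begin{thm}[Henkin soundness and completeness \cite{BS}]\label{thm:henkin}
A sequent is provable in $\LKID(\Sigma,\Phi)$ if and only if it is true in every Henkin model under every assignment.
\end{thm}

\subsection{Cyclic Proofs}

In $\CLKID$ the induction rule is replaced by the \emph{case rule}. It infers $\Gamma,P\mathbf u\vdash\Delta$ from one premise for each production with conclusion $P\mathbf t$. This premise is $\Gamma\vdash\Delta$ with $\mathbf u=\mathbf t$ and the premises of the production added on the left, the variables of the production being fresh. The added inductive atoms are the \emph{case-descendants} of $P\mathbf u$.

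A \emph{trace pair} $(\tau,\tau')$ consists of inductive atoms in the antecedents of the conclusion and of a premise of an inference. For substitution, $\tau$ is the instance of $\tau'$. For the left equality rule, $\tau'$ is the rewritten form of $\tau$. For all other rules $\tau'=\tau$. In addition, the principal atom of a case rule forms a \emph{progress pair} with each case-descendant.

A \emph{cyclic proof} is a finite derivation in which each open leaf, or \emph{bud}, is linked to an inner node carrying the same sequent, and which satisfies the global trace condition. This says that every infinite path has a tail followed by a chain of trace pairs with infinitely many progress pairs.

\section{Trace Graphs and Hydras}\label{sec:graphs}

In this section we define the objects to be classified, the forbidden pattern, and a family of test sequents.

\subsection{Trace Graphs}

\begin{defi}[Trace graph]
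A \emph{trace graph} $G$ is a finite directed multigraph with the following data. Each node $q$ has a finite set $\Pos(q)$ of \emph{positions}. Each edge $a$ from $q$ to $q'$ has a partial function $\pi_a$ from $\Pos(q')$ to $\Pos(q)$, the \emph{parent function}. The pairs $(\pi_a(j),j)$ are the \emph{arcs} of $a$, and some arcs are declared \emph{strict}. The \emph{width} of $G$ is the largest number of positions of a node.
\end{defi}

For a path $w=a_1\cdots a_n$ put $\pi_w=\pi_{a_1}\circ\cdots\circ\pi_{a_n}$, so that $\pi_{uv}=\pi_u\circ\pi_v$. A \emph{trace} along a path is a sequence of positions in which consecutive terms form an arc of the corresponding edge. There is a trace along $w$ from $i$ to $j$ exactly when $\pi_w(j)=i$, and then it is unique. A trace is \emph{strict} if it contains a strict arc. We call $G$ \emph{descending} if every infinite path has a tail along which some trace has infinitely many strict arcs. This is the global trace condition for $G$.

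\begin{defi}[Shape]\label{def:shape}
Let $G$ be descending. A \emph{cyclic proof of shape $G$} consists of:
\begin{enumerate}
\item for each node $q$, a sequent $S_q$ with distinct inductive atoms $\tau_{q,i}$, $i\in\Pos(q)$, in its antecedent;
\item for each node $q$, a finite derivation $D_q$ of $S_q$ by the rules of $\CLKID$, in which each bud is labelled by an edge from $q$ to some $q'$ and carries the sequent $S_{q'}$;
\item for each inductive atom $\tau'$ in the antecedent of a premise in $D_q$, at most one \emph{chosen} trace pair $(\tau,\tau')$.
\end{enumerate}
For each bud labelled $a$ and each arc $(i,j)$ of $a$, the chosen pairs must lead from $\tau_{q,i}$ at the root to $\tau_{q',j}$ at the bud. If the arc is strict, they must include a progress pair.
\end{defi}

Linking the buds to the roots gives a $\CLKID$ proof of each $S_q$, and we call these sequents the \emph{conclusions}. As is usual for size-change graphs \cite{LJB}, a strict arc promises a decrease and a non-strict arc only promises that there is no increase. So a non-strict arc may be realised with or without progress.

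In our graphs each position has at most one parent. For sequents that are lists this is automatic, as Berardi, de'Liguoro and Osorio-Valencia point out \cite{BLO}. For sets it can be arranged by the profile technique from the theory of B\"uchi automata \cite{FKVW}, so no generality is lost.

\begin{lem}
Every cyclic proof has a finite unfolding that is a cyclic proof of some descending shape.
\end{lem}

\begin{proof}
Identify each bud with the node it is linked to. A node of $G$ is a node of the proof together with a total preorder on the inductive atoms of its antecedent. These atoms are its positions, and its derivation is the single inference at that node. Given a premise, score each trace pair $(\tau,\tau')$ first by the place of $\tau$ in the preorder, and then by its \emph{flag}, which is $1$ for progress and $0$ otherwise. For each $\tau'$ choose a pair of highest score, if there is one. Preorder the atoms of the premise by the chosen scores, with the atoms that have no pair at the bottom. This defines an edge. Its arcs are the chosen pairs, and those with flag $1$ are strict.

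Fix an infinite path of $G$. Give each atom at time $t$ a \emph{profile} of length $t+1$. At time $0$ it is the rank $0,1,2,\dots$ of the atom in the preorder. Later it is the profile of the parent followed by the flag, or $(-1,\dots,-1)$ if there is no parent. The preorder is then the lexicographic order of profiles. Hence, for any trace pair $(\tau,\tau')$, the profile of $\tau'$ is at least that of $\tau$ followed by the flag.

Let $(\tau_t)$ be an infinitely progressing trace of the original proof along a tail of the path. The prefix of any fixed length of the profile of $\tau_t$ increases weakly with $t$, so it stabilises. Let $p$ be the limit sequence. It has $-1$ only in a finite initial block, and no profile of a $\tau_t$ exceeds the prefix of $p$ of the same length. If $p$ were eventually $0$, then for large $t$ the profile of $\tau_t$ would be a prefix of $p$, and the next progress pair would produce a larger profile. So $p$ contains infinitely many $1$s. For all large $t$, some atom at time $t$ has a prefix of $p$ as its profile, and so does its parent. K\"onig's lemma gives a trace of $G$ with infinitely many strict arcs.
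\end{proof}

\subsection{Hydras}

A \emph{loop} is a nonempty path that ends where it begins. A loop $e$ is \emph{idempotent} if $\pi_e\circ\pi_e=\pi_e$. Its \emph{core} $C(e)$ is then the image of $\pi_e$, which is also the set of fixed points of $\pi_e$. Every loop has an idempotent power.

Let $m$ be an idempotent loop at $q$, with core $C$. A loop $w$ at $q$ \emph{keeps} $C$ if $\pi_w(i)=i$ for all $i\in C$. The trace along $w$ from $i$ to $i$ is then the \emph{thread} of $i$ in $w$.

\begin{defi}[Fork]
A \emph{fork} for $j\in C$ consists of an idempotent loop $e$ and paths $u,v,v'$ such that $ueev$ and $ueev'$ are loops at $q$ that keep $C$, and
\[
\pi_{ev}(j)\neq\pi_{ev'}(j).
\]
These two positions, which lie in $C(e)$, are the \emph{heads} of the fork.
\end{defi}

Both heads descend from $j$ along $u$, and both survive while $e$ is repeated. Only the later choice between $v$ and $v'$ decides which of them was the thread of $j$.

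\begin{defi}[Hydra]\label{def:hydra}
A \emph{Hydra} consists of an idempotent loop $m$, a set $B\subseteq C(m)$ of \emph{bodies}, and a fork $(u_j,e_j,v_j,v'_j)$ for each $j\in B$, subject to one condition. For each $f\in C(m)\setminus B$, the thread of $f$ is non-strict in $m$ and in all the loops $u_je_je_jv_j$ and $u_je_je_jv'_j$. A trace graph is \emph{Hydra-free} if it has no Hydra.
\end{defi}

\begin{rem}\label{rem:pump}
We will use three observations.
\begin{enumerate}
\item In $ue^nv$ with $n\ge2$, the thread of $i\in C$ runs from $\pi_{ev}(i)$ to $\pi_{ev}(i)$ in each copy of $e$ but the last. So this thread is strict for one such $n$ exactly when it is strict for all. Hence a Hydra remains a Hydra if we replace $m$ or $e_j$ by a power, or $u_j$ by $mu_j$.
\item An infinite trace along $m^\omega$ repeats the thread of a single position of $C(m)$. So in a descending graph every Hydra has at least one body.
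\item A subgraph of a Hydra-free graph is Hydra-free.
\end{enumerate}
\end{rem}

\begin{exa}\label{exa:two}
The cyclic proof of 2-Hydra in \cite{BT} has the following shape $G_2$. There is one node, with positions $x$ and $y$, and there are three edges $\mathsf d,\mathsf l,\mathsf r$. All arcs are strict. The function $\pi_{\mathsf d}$ is the identity, $\pi_{\mathsf l}$ is constantly $x$, and $\pi_{\mathsf r}$ is constantly $y$. Taking $m=u=v=\mathsf l$, $e=\mathsf d$ and $v'=\mathsf r$ gives a Hydra with the single body $x$.

If we delete $\mathsf d$, every core is a singleton, so there is no fork and the graph is Hydra-free. Traces still split, but the next edge tells which branch survives.
\end{exa}

\subsection{The Descent Sequents of a Trace Graph}

Let $\Sigma_G$ consist of $0$, $s$, $N$ and, for each node $q$, an ordinary predicate symbol $p_q$ with one argument for each position of $q$. Fix $c\ge1$. For an edge $a$ put
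\[
R_a(\mathbf x,\mathbf y)\;=\;\bigwedge_{(i,j)\text{ an arc of }a}\ \ \bigvee_{d}\ x_i=s^dy_j ,
\]
where $d$ ranges over $1,\dots,c$ for a strict arc and over $0,\dots,c$ otherwise. Write $N\mathbf x$ for the list, or the conjunction, of the atoms $Nx_i$. Let $\mathrm{Hyp}_c$ consist of the axioms $\forall x\,(sx\ne0)$ and $\forall xy\,(sx=sy\to x=y)$ and, for each node $q$, the sentence
\[
H_q\;=\;\forall\mathbf x\,\Bigl(\bigwedge_{a\colon q\to q'}\forall\mathbf y\,\bigl(N\mathbf y\wedge R_a(\mathbf x,\mathbf y)\to p_{q'}\mathbf y\bigr)\ \to\ p_q\mathbf x\Bigr).
\]

\begin{defi}[Descent sequents]
The \emph{descent sequents} of $G$ are the sequents
\[
I^c_q:\qquad \mathrm{Hyp}_c,\ N\mathbf x\ \vdash\ p_q\mathbf x .
\]
\end{defi}

\begin{lem}\label{lem:descent}
If $G$ is descending, then for each $c$ the sequents $I^c_q$ are the conclusions of a cyclic proof of shape $G$ over $(\Sigma_G,\Phi_N)$.
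\end{lem}

\begin{proof}
Put $\tau_{q,i}=Nx_i$. Using $H_q$ and the logical rules, reduce $I^c_q$ to one sequent for each edge $a\colon q\to q'$ and each choice of disjuncts in $R_a$. Such a sequent has succedent $p_{q'}\mathbf y$, with $\mathbf y$ fresh. Its antecedent contains $N\mathbf x$, $N\mathbf y$ and an equation $x_i=s^dy_j$ for each arc $(i,j)$.

Weaken away $Ny_j$ for every $j$ that has a parent, and recover it as follows. Rewrite $Nx_i$ to $Ns^dy_j$, keeping $Nx_i$ as well, and apply the case rule $d$ times. The zero cases are closed by the first axiom. In each successor case, the second axiom and the left equality rule turn the case-descendant of $Ns^ky_j$ into $Ns^{k-1}y_j$. We choose these trace pairs. They lead from $Nx_i$ to $Ny_j$ with $d$ progress pairs. Weakening and substitution now give the bud $I^c_{q'}$.
\end{proof}

\section{Removing a Thread from a Hydra-Free Graph}\label{sec:remove}

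In this section $G$ is Hydra-free and strongly connected, and has at least one edge. We find a trace that can be followed with bounded lookahead. We then show that deleting it, on the paths where it makes no progress, leaves a Hydra-free graph.

\begin{lem}[Guide Lemma]\label{lem:guide}
There are $L\ge1$ and a set $\Gd$ of pairs $(w,i)$, where $w$ is a path of length $L$ and $i$ is a position of its source, such that:
\begin{enumerate}[label=(\alph*)]
\item every path of length $L$ occurs in some pair of $\Gd$;
\item if $(aw,i)\in\Gd$ and $awb$ is a path, where $a$ and $b$ are edges, then there is $i'$ with $(wb,i')\in\Gd$ and $\pi_a(i')=i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a loop $m$ for which the image of $\pi_m$ has the least possible size. Passing to a power, we may assume that $m$ is idempotent. Let $q$ be its node and $C$ its core. If every element of $C$ had a fork, we would have a Hydra with $B=C$; this includes the case $C=\emptyset$. So we can fix $j\in C$ that has no fork.

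Every path $u$ beginning with $m$ extends to a loop that keeps $C$. Indeed, extend $u$ to a loop $g$ that ends with $m$. The image of $\pi_g$ is contained in $C$, so it equals $C$ by minimality. Since $\pi_g=\pi_g\circ\pi_m$, the function $\pi_g$ maps $C$ onto $C$. So it permutes $C$, and a power of $g$ keeps $C$.

By Ramsey's theorem there is $L$ such that every path of length $L$ has an idempotent loop as a factor. To see this, colour each pair of times by the two nodes and the parent function between them, and take a monochromatic triangle.

Let $uw$ be a path, where $u$ begins with $m$ and $w$ has length $L$. Define
\[
\theta(u,w)=\pi_{wv}(j),\qquad\text{where $uwv$ is any loop that keeps $C$.}
\]
This does not depend on $v$. For suppose that $\pi_{wv}(j)\ne\pi_{wv'}(j)$, and write $w=w_1ew_2$ with $e$ idempotent. Then $\pi_{ew_2v}(j)\ne\pi_{ew_2v'}(j)$, so $(uw_1,e,w_2v,w_2v')$ is a fork for $j$, which is impossible.

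Let $\Gd$ be the set of all pairs $(w,\theta(u,w))$. Property (a) holds by strong connectivity. For (b), let $i=\theta(u,aw)$ and choose $v$ so that $uawbv$ keeps $C$. Then $i'=\theta(ua,wb)=\pi_{wbv}(j)$ satisfies $\pi_a(i')=\pi_{awbv}(j)=i$.
\end{proof}

For each $(aw,i)$ and $b$ as in (b), fix one such $i'$, and call $(wb,i')$ the \emph{$b$-successor} of $(aw,i)$. The \emph{cone} of $(w,i)\in\Gd$ is the set of positions $k$ of the target of $w$ with $\pi_w(k)=i$. Applying (b) $L$ times shows that cones are nonempty. If $k$ lies in the cone of the $b$-successor of a pair, then $\pi_b(k)$ lies in the cone of that pair.

\begin{defi}[The reduced graph $G^-$]
The nodes of $G^-$ are the pairs in $\Gd$. The positions of $(w,i)$ are the positions of the target of $w$ that lie outside the cone. There is an edge with \emph{label} $b$ from $(aw,i)$ to its $b$-successor $(wb,i')$ whenever the arc $(i,i')$ of $a$ is non-strict. Its arcs are the arcs of $b$ between positions of these two nodes, with the same strictness.
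\end{defi}

\begin{lem}[Reduction Lemma]\label{lem:reduce}
The graph $G^-$ has smaller width than $G$ and is Hydra-free.
\end{lem}

\begin{proof}
The width drops because cones are nonempty. For a path $p$ of $G^-$, let $\bar p$ be the path of $G$ formed by its labels. If $|p|\ge L$, let $\mu(p)$ be the second component of the node reached after the first $L$ edges of $p$. Along a path of $G^-$, the second components of the nodes form a non-strict trace of $G$ that runs $L$ steps behind the labels. This gives (i) and (ii) below. Statement (iii) holds because parents of positions in cones lie in cones.
\begin{enumerate}[label=(\roman*)]
\item If $|p|\ge L$, then $\mu(p)$ lies in the cone of the source of $p$, and $\pi_{\bar p}$ maps the whole cone of the target of $p$ to $\mu(p)$.
\item If $pp'$ is a path and $|p'|\ge L$, there is a non-strict trace along $\bar p$ from $\mu(pp')$ to $\mu(p')$.
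\item Let $k$ be a position of the target of $p$. If $\pi_p(k)$ is defined, the traces along $p$ and along $\bar p$ that end at $k$ coincide. Otherwise $\pi_{\bar p}(k)$ is undefined or lies in the cone of the source of $p$.
\end{enumerate}
Let $g$ be an idempotent loop of $G^-$ with $|g|\ge L$. By (i) and (iii), the function $\pi_{\bar g\bar g}$ takes its values in $C(g)\cup\{\mu(g)\}$ and fixes this set pointwise. So $\bar g\bar g$ is idempotent, with this set as its core.

Suppose that $G^-$ has a Hydra. By Remark~\ref{rem:pump} we may assume that $m$ and each $e_j$ have the form $gg$ just considered, and that each $u_j$ begins with $m$. Then $\bar m$ and each $\bar e_j$ are idempotent, and $C(\bar m)=C(m)\cup\{\mu(m)\}$. Let $p$ be $m$ or one of the loops of the forks. Then $\mu(pm)=\mu(m)$, so by (ii) the loop $\bar p$ has a non-strict trace from $\mu(m)$ to itself. By (iii) the other threads and the heads are unchanged. So $\bar m$, with the same bodies and the labels of the same forks, is a Hydra in $G$. This is a contradiction.
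\end{proof}

\section{Hydra-Free Cyclic Proofs in Henkin Models}\label{sec:positive}

In this section $\M$ is a Henkin model for an arbitrary pair $(\Sigma,\Phi)$. We prove that the conclusions of Hydra-free cyclic proofs are true in $\M$.

\subsection{Induction on Trees of Fixed Height}

A \emph{tree of height $0$} is a fact. A \emph{tree of height $h+1$} is a fact together with a justification and, for each premise of the justification, a tree of height $h$ whose root is that premise. Thus nodes are labelled by facts, and a branch may stop early at a justification without premises. Every fact is the root of a tree of any given height. Trees of a fixed height have finitely many possible forms, so they make up a definable set.

A fact may have several justifications, and lookahead commits us to choices among them. For this reason we need to minimise over trees and not just over facts.

\begin{lem}[Minimal Tree Lemma]\label{lem:tree}
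Let $d\ge1$, and let $Y$ be a nonempty definable set of trees of height $n$. There is a tree $U$ of height $n+d$ whose subtree of height $n$ at the root is in $Y$, while its subtrees of height $n$ at the nodes of depth $1,\dots,d$ are not in $Y$.
\end{lem}

\begin{proof}
Suppose that there is no such $U$. Call a tree of height $n+d-1$ \emph{clean} if none of its subtrees of height $n$ at depth at most $d-1$ is in $Y$. Given a justification and clean trees for its premises, form the resulting tree of height $n+d$. Its subtrees of height $n$ at depth $1,\dots,d$ are outside $Y$. By our supposition, so is the one at the root. Hence its truncation to height $n+d-1$ is clean.

By (Ind), every fact is therefore the root of a clean tree. The same construction shows, by ordinary induction on $h\le n$, that every tree of height $h$ is a truncation of a clean tree. For $h=n$ this says that $Y$ is empty.
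\end{proof}

\subsection{Definable Descent Systems}

\begin{defi}[$G$-system]
A \emph{$G$-system of depth $d\ge1$} in $\M$ has a definable set $X_q$ for each node $q$ and, for each $i\in\Pos(q)$, a definable map $\sigma\mapsto\sigma(i)$ from $X_q$ to facts. It must satisfy:
\begin{itemize}[leftmargin=3.5em]
\item[(Step)] given $\sigma\in X_q$ and trees $T_i$ of height $d$ with roots $\sigma(i)$, there are an edge $a\colon q\to q'$, an element $\sigma'\in X_{q'}$ and, for each arc $(i,j)$ of $a$, a node of $T_i$ that is labelled $\sigma'(j)$ and is not the root if the arc is strict.
\end{itemize}
The system is \emph{empty} if every $X_q$ is empty.
\end{defi}

\begin{lem}\label{lem:system}
If some conclusion of a cyclic proof of shape $G$ is false in $\M$ under some assignment, then there is a nonempty $G$-system in $\M$.
\end{lem}

\begin{proof}
Let $X_q$ be the set of assignments to the free variables of $S_q$ that falsify it, and let $\sigma(i)$ be the fact denoted by $\tau_{q,i}$. Let $d\ge1$ bound the heights of the derivations $D_q$.

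To verify (Step), we climb $D_q$ from the root and maintain an assignment that falsifies the current sequent. Suppose that an atom is reached from $\tau_{q,i}$ by chosen pairs. By Definition~\ref{def:shape}, it is reached from only one $i$ and in only one way. We attach to it a node of $T_i$ that is labelled by the fact it denotes, and whose depth is the number of progress pairs passed.

At a rule other than the case rule, local soundness gives a premise and a falsifying assignment for which the two atoms of each trace pair denote the same fact. We keep the attached nodes. At a case rule we take the justification at the node attached to the principal atom, or any justification if no node is attached. It selects a premise and values for the fresh variables, and this premise is falsified. The case-descendants denote the premises of the justification. Along chosen progress pairs we move to the corresponding children, and along the other chosen pairs we keep the nodes.

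A false sequent is not an axiom, so we arrive at a bud. Its edge, its assignment and the attached nodes are as required.
\end{proof}

\begin{prop}\label{prop:empty}
If $G$ is Hydra-free, then every $G$-system in $\M$ is empty.
\end{prop}

\begin{proof}
We use induction on the width. Suppose that we have a nonempty $G$-system of depth $d$. Discard the nodes with $X_q=\emptyset$, and restrict to a strongly connected component of the remaining graph that has no outgoing edge. We still have a nonempty system, and by (Step) the component has an edge. So we may assume that $G$ is as in Section~\ref{sec:remove}. Take $L$, $\Gd$ and $G^-$ from there. It suffices to construct a nonempty $G^-$-system, since this contradicts Lemma~\ref{lem:reduce} and the induction hypothesis.

Put $n=dL$. Let $(w,i)\in\Gd$ with $w=a_1\cdots a_L$, and let $T$ be a tree of height $n$. A \emph{record} for $(w,i)$ and $T$ is a pair $(\sigma,\lambda)$ of the following kind. The element $\sigma$ belongs to $X_q$, where $q$ is the target of $w$. The map $\lambda$ assigns a node of $T$ to each pair $(t,k)$ with $0\le t\le L$ and $\pi_{a_1\cdots a_t}(k)=i$, in such a way that:
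\begin{enumerate}[label=(R\arabic*)]
\item $\lambda(0,i)$ is the root;
\item if $\lambda(t,k)$ is defined and $(k,k')$ is an arc of $a_{t+1}$, then $\lambda(t+1,k')$ is a descendant of $\lambda(t,k)$ at distance at most $d$, and at distance at least $1$ if the arc is strict;
\item $\lambda(L,k)$ is labelled $\sigma(k)$ for each $k$ in the cone of $(w,i)$.
\end{enumerate}
Let $Y$ be the set of trees that have a record for some pair in $\Gd$. There are finitely many possibilities for the pair, for the form of $T$ and for $\lambda$, so $Y$ is definable.

\emph{The set $Y$ is nonempty.} Take an element of some $X_q$, and for each of its positions $i$ take a tree $T_i$ of height $n$ rooted at the corresponding fact. Apply (Step) $L$ times. For each position that descends from an initial position $i$, keep track of the node of $T_i$ provided by (Step), and use the subtree of height $d$ at that node in the next application. For the other positions use arbitrary trees. This produces a path $w$ of length $L$. By Lemma~\ref{lem:guide}(a) some pair $(w,i)$ is in $\Gd$, and we have built a record for it and $T_i$.

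\emph{The reduced system.} Take $U$ from Lemma~\ref{lem:tree}, and let $T\in Y$ be its subtree of height $n$ at the root. Let $X^-_{(w,i)}$ be the set of records for $(w,i)$ and this fixed tree $T$. The fact of a record $(\sigma,\lambda)$ at a position $k$ is $\sigma(k)$. These data are definable with $T$ as a parameter, and some $X^-_{(w,i)}$ is nonempty.

To verify (Step) for $G^-$, take a record $(\sigma,\lambda)$ for $(aw,i)$ and $T$, and trees $T_k$ of height $d$ for the positions outside the cone. For $k$ in the cone, let $T_k$ be the subtree of $U$ of height $d$ at $\lambda(L,k)$. Now (Step) for $G$ gives an edge $b$, an element $\sigma'$, and nodes of the trees $T_k$. Those nodes that lie in $U$ extend $\lambda$ to time $L+1$.

Let $(wb,i')$ be the $b$-successor of $(aw,i)$, and let $\nu=\lambda(1,i')$, a node of depth at most $d$. Restrict the extended map to the descendants of $(1,i')$ and shift time by one. Together with $\sigma'$, this is a record for $(wb,i')$ and the subtree of $U$ of height $n$ at $\nu$. So that subtree is in $Y$, and the choice of $U$ forces $\nu$ to be the root.

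By (R2) the arc $(i,i')$ is therefore non-strict, so $b$ labels an edge of $G^-$ from $(aw,i)$ to $(wb,i')$. The new record is again a record for $T$. The nodes required for the arcs of this edge are among those provided by (Step) for $G$.
\end{proof}

\section{The Structure $\M$ for a Hydra}\label{sec:model}

In this section $G$ is descending and has a Hydra, with the notation of Definition~\ref{def:hydra}. We construct a Henkin model in which a descent sequent of $G$ is false.

\subsection{Outline of the Construction}

Name the bodies $1,\dots,r$, where $r\ge1$ by Remark~\ref{rem:pump}, and put $F=C(m)\setminus B$. We first describe a game that mimics the Hydra. A \emph{neutral} state has one number $x_i$ for each body. A state \emph{inside the fork of $j$} has two more numbers. The number $y$ is the second head of $j$, and the number $o$ serves for all remaining positions that have to decrease. The threads of $F$ are given a constant value $z$.

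We build a structure in which this game can be played forever. It consists of $\NN$ and copies of $\ZZ$. Induction holds because the lower end of each copy looks locally like the upper end of another one, and after at most four such steps we reach $\NN$. Finally we turn each move of the game into a path of $G$.

\subsection{Definition of the Structure}

Let $K$ be the greatest length of the paths
\[
m,\qquad mu_je_j,\qquad e_j,\qquad e_jv_jm,\qquad e_jv'_jm\qquad(1\le j\le r).
\]
Take a set of names $\Lambda=\{Z\}\cup\{A_{ji}:1\le i,j\le r\}$. For each $\alpha\in\Lambda$ there is a \emph{chain} $\alpha$, and there are further chains $\alpha^\ell$ for $\ell\in\ZZ$. Each chain $\gamma$ is a copy $\{\gamma(n):n\in\ZZ\}$ of $\ZZ$, with $s\gamma(n)=\gamma(n+1)$. The universe of $\M$ is the disjoint union of these chains and of $\NN$, which has its usual $0$ and $s$. The predicate $N$ holds of every element.

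We write $\gamma[t]$ for $\gamma(Kt)$, and $x-k$ for the $k$-th predecessor of $x$, taken coordinatewise for tuples. Put $z=Z(0)$ and
\[
E^\ell_{ji}=\begin{cases}A^{\ell+1}_{jj}&\text{if $i=j$ and $\ell\ge0$,}\\ A^\ell_{ji}&\text{otherwise.}\end{cases}
\]
The chains $E^\ell_{ji}$ are pairwise distinct. They are all the chains with a superscript except the chains $Z^\ell$ and $A^0_{jj}$.

The structure has an $r$-ary relation $Q_0$ and $(r+2)$-ary relations $Q_1,\dots,Q_r$. They consist of the following tuples, for all $1\le j\le r$ and $\ell\in\ZZ$:
\begin{align*}
\text{(a)}\quad&\bigl(A_{j1}[t],\dots,A_{jr}[t]\bigr)\in Q_0 &&(t\ge0),\\
\text{(b)}\quad&\bigl(A_{j1}[t],\dots,A_{jr}[t],\ A_{jj}[2t],\ Z[t]\bigr)\in Q_j &&(t<0),\\
\text{(c)}\quad&\bigl(A^\ell_{j1}[t],\dots,A^\ell_{jr}[t],\ A^{\ell+1}_{jj}[2t],\ Z^\ell[t]\bigr)\in Q_j &&(t\ge0),\\
\text{(d)}\quad&\bigl(E^\ell_{j1}[t],\dots,E^\ell_{jr}[t]\bigr)\in Q_0 &&(t<0).
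\end{align*}
A \emph{state} is one of these tuples. The following table lists five kinds of \emph{move} between states, and the path of $G$ that each will stand for. Here $\mathbf x'$ is $\mathbf x$ with $x_j$ replaced by $y$.
\[
\begin{array}{llll}
 &\text{from}&\text{to}&\text{path}\\
\text{(M1)}&Q_0(\mathbf x)&Q_0(\mathbf x-K)&m\\
\text{(M2)}&Q_0(\mathbf x)&Q_j(\mathbf x-K,\ x_j-2K,\ z-K)&mu_je_j\\
\text{(M3)}&Q_j(\mathbf x,y,o)&Q_j(\mathbf x-K,\ y-2K,\ o-K)&e_j\\
\text{(M4)}&Q_j(\mathbf x,y,o)&Q_0(\mathbf x-K)&e_jv_jm\\
\text{(M5)}&Q_j(\mathbf x,y,o)&Q_0(\mathbf x'-K)&e_jv'_jm
\end{array}
\]

\begin{lem}\label{lem:moves}
From every state there is a move to a state.
\end{lem}

\begin{proof}
Decrease $t$ by one. This is (M1) or (M3) unless $t=0$. From (a) at $t=0$, move (M2) leads to (b). From (c) at $t=0$, we reach (d) by (M4) if $\ell<0$ and by (M5) if $\ell\ge0$.
\end{proof}

\subsection{Induction in $\M$}

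Regard $s$ as a binary relation and $0$ as a unary one. Two elements are \emph{adjacent} if they occur together in a tuple of some relation. Each element has finitely many neighbours. The \emph{$\rho$-ball} around an element is the substructure of the elements at distance at most $\rho$ from it, with the centre distinguished.

We use Gaifman's locality theorem \cite{Ga}. For each first-order formula there is $\rho$ such that, within a given relational structure, the truth of the formula at a tuple depends only on the isomorphism type of the $\rho$-neighbourhood of the tuple. Consequently, for every definable subset $X$ of $\M$ there are $\rho$ and a finite set of exceptions with this property: two non-exceptional elements with isomorphic $\rho$-balls are both in $X$ or both outside $X$. The exceptions are the elements within distance $2\rho+1$ of the parameters.

Let $\gamma$ be a chain, and let $\delta$ be a chain or $\NN$. We say that $\gamma$ \emph{imitates} $\delta$ if, for every $\rho$ and every sufficiently negative $n$, there are arbitrarily large $n'$ such that the $\rho$-balls around $\gamma(n)$ and $\delta(n')$ are isomorphic.

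\begin{lem}[Imitation Lemma]\label{lem:imitate}\leavevmode
\begin{enumerate}
\item The chains $Z^\ell$ and $A^0_{jj}$ imitate $\NN$.
\item Each chain $E^\ell_{ji}$ imitates $A_{ii}$.
\item Each chain $\alpha\in\Lambda$ imitates $\alpha^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No state contains an element of $\NN$ or an element of the negative half of these chains. So all the balls in question are plain successor paths.

(2) Fix $j$ and $\ell$. The negative halves of the chains $E^\ell_{j1},\dots,E^\ell_{jr}$ meet only the tuples (d) with this $j$ and $\ell$. The nonnegative halves of $A_{i1},\dots,A_{ir}$ meet only the tuples (a) with first index $i$. So, for very negative $n$ and large $n'\equiv n\pmod K$, the map $E^\ell_{jk}(n+h)\mapsto A_{ik}(n'+h)$ gives the isomorphism.

(3) Let $\mathcal V$ be the structure on the chains $\beta^\ell$ with $s$ and the tuples (c) for \emph{all} $t\in\ZZ$. Let $\mathcal W$ be the structure on the chains $\beta\in\Lambda$ with $s$ and the tuples (b) for all $t\in\ZZ$. The structure $\M$ agrees with $\mathcal V$ on the nonnegative halves of the former chains, and with $\mathcal W$ on the negative halves of the latter.

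In $\mathcal V$, call $\ell$ the \emph{level} of $\beta^\ell(k)$. Adjacent elements have levels that differ by at most one. The number $k/2^\ell$ is constant on each tuple (c), and changes by $2^{-\ell}$ along $s$. Put $\Delta=(\rho+1)2^{\rho+1}$. Then every $\beta^\ell(k)$ in the $(\rho+1)$-ball around $\alpha^0(n)$ satisfies
\[
|\ell|\le\rho+1\qquad\text{and}\qquad|k/2^\ell-n|\le\Delta .
\]
If $|n|>3\Delta$, it follows that $k$ has the sign of $n$, and that $k$ determines $\ell$. Indeed, two numbers within $\Delta$ of $n$ have a ratio strictly between $1/2$ and $2$.

Forgetting superscripts maps $\mathcal V$ onto $\mathcal W$. This map is a covering: the tuples that contain a given element at a given coordinate correspond bijectively to those that contain its image there. For $|n|>3\Delta$ it is injective on the $(\rho+1)$-ball around $\alpha^0(n)$. Hence it maps the $\rho$-ball around $\alpha^0(n)$ isomorphically onto the $\rho$-ball around $\alpha(n)$ in $\mathcal W$.

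Next let $D$ be a multiple of $2^{\rho+1}K$. The map $\beta^\ell(k)\mapsto\beta^\ell(k+2^\ell D)$ is an automorphism of the part of $\mathcal V$ with levels at least $-\rho-1$. So the $\rho$-balls around $\alpha^0(n)$ and $\alpha^0(n+D)$ in $\mathcal V$ are isomorphic.

Finally let $n<-3\Delta$ and $n+D>3\Delta$. By the statement about signs, the $\rho$-ball around $\alpha(n)$ is the same in $\mathcal W$ and in $\M$, and the $\rho$-ball around $\alpha^0(n+D)$ is the same in $\mathcal V$ and in $\M$. We have shown that these two balls are isomorphic.
\end{proof}

\begin{prop}\label{prop:induction}
Every definable subset $X$ of $\M$ that contains $0$ and is closed under $s$ is the whole universe.
\end{prop}

\begin{proof}
Suppose that $\gamma$ imitates $\delta$ and that $\delta\subseteq X$. By locality, $X$ contains $\gamma(n)$ for all sufficiently negative $n$. Since $X$ is closed under $s$, it contains $\gamma$.

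Now $\NN\subseteq X$. By Lemma~\ref{lem:imitate}(1), $X$ contains all $Z^\ell$ and $A^0_{jj}$. By (3), it contains $Z$ and all $A_{jj}$. By (2), it contains all $E^\ell_{ji}$, and hence every chain with a superscript. By (3) again, it contains the remaining chains $A_{ji}$.
\end{proof}

\subsection{Falsifying a Descent Sequent}

Put $e_0=m$. We first \emph{mark} each position in $C(e_j)$, for $0\le j\le r$, with one of the symbols $x_1,\dots,x_r,y,o,z$. For $j=0$, the body $i$ is marked $x_i$ and the positions in $F$ are marked $z$. For $j\ge1$, a position $h\in C(e_j)$ is marked
\begin{itemize}
\item $z$, if $h$ is $\pi_{e_jv_j}(f)$ or $\pi_{e_jv'_j}(f)$ for some $f\in F$;
\item $y$, if $h=\pi_{e_jv'_j}(j)$;
\item $x_i$, if $\pi_{mu_j}(h)$ is the body $i$ and $h$ is not marked $y$;
\item $o$, otherwise.
\end{itemize}
These cases are exclusive, because for every $i\in C(m)$ we have
\begin{equation}\label{eq:back}
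\pi_{mu_j}\bigl(\pi_{e_jv_j}(i)\bigr)=i=\pi_{mu_j}\bigl(\pi_{e_jv'_j}(i)\bigr).
\end{equation}

A state $\xi\in Q_j$ gives a value $\val_\xi(k)$ to each position $k$ of the node of $e_j$. If $\pi_{e_j}(k)$ is defined and is marked $x_i$, $y$ or $o$, the value is that coordinate of $\xi$. If $k$ is a core position marked $z$, the value is $z$. In all other cases the value is $z-K$.

\begin{lem}\label{lem:values}
Consider a move from $\xi$ to $\xi'$, and let $w$ be its path. For each position $k$ of the target of $w$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\pi_w(k)$ is undefined and $\val_{\xi'}(k)=z-K$;
\item $\pi_w(k)=i$, and $\val_{\xi'}(k)$ is $\val_\xi(i)-K$ or $\val_\xi(i)-2K$;
\item $\pi_w(k)=i$, $\val_{\xi'}(k)=\val_\xi(i)$, and the trace along $w$ from $i$ to $k$ is non-strict.
\end{enumerate}
\end{lem}

\begin{proof}
The path $w$ ends with the idempotent loop $g$ that belongs to $\xi'$, so $\pi_w=\pi_w\circ\pi_g$. If $\pi_g(k)$ is undefined, then (i) holds. Otherwise let $h=\pi_g(k)$, so that $\pi_w(k)=\pi_w(h)$. We compare the marks of $h$ and $\pi_w(h)$.
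\begin{itemize}
\item For (M1) and (M3), $\pi_w(h)=h$.
\item For (M2), $\pi_w(h)=\pi_{mu_j}(h)$. If $h$ is marked $x_i$, $y$ or $z$, then $\pi_w(h)$ is marked $x_i$, $x_j$ or $z$, respectively. If $h$ is marked $o$, then $\pi_w(h)$ is undefined or marked $z$.
\item For (M4), $\pi_w(h)=\pi_{e_jv_j}(h)$ has the same mark as $h$. This follows from \eqref{eq:back} and, for $h=j$, from the fact that the two heads differ.
\item For (M5), $\pi_w(h)=\pi_{e_jv'_j}(h)$ has the same mark as $h$, except that $\pi_w(j)$ is marked $y$.
\end{itemize}
If $h$ is not marked $z$, the table of moves now gives (i) or (ii). If $h$ is marked $z$, then $\pi_w(h)$ has value $z$. In that case (ii) holds if $k\ne h$. If $k=h$, the trace is made of pieces of the thread of some $f\in F$ in $m$, $u_je_je_jv_j$ or $u_je_je_jv'_j$. These pieces are non-strict, so (iii) holds.
\end{proof}

\begin{prop}\label{prop:counter}
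Let $q$ be the node of $m$ and let $c=2K$. The descent sequent $I^c_q$ is false in some Henkin model for $(\Sigma_G,\Phi_N)$.
\end{prop}

\begin{proof}
Consider a move from $\xi$ to $\xi'$ with path $w=a_1\cdots a_n$, so that $1\le n\le K$. We assign values to the positions at each time $0\le t\le n$ along $w$. At time $n$ we use $\val_{\xi'}$. For a position at time $t<n$, follow parents back as far as possible, and let $p$ be the number of strict arcs passed. The value is $\val_\xi(i)-p$ if we reach the position $i$ at time $0$, and $z-p$ otherwise. In particular, the values at time $0$ are given by $\val_\xi$.

The values at times $t-1$ and $t$ satisfy $R_{a_t}$. For $t<n$, the decrease along an arc is $1$ if the arc is strict and $0$ otherwise. For $t=n$, consider an arc that ends at $k$. In cases (i) and (ii) of Lemma~\ref{lem:values}, the decrease is $K-p$ or $2K-p$ with $p<K$, so it lies between $1$ and $2K$. In case (iii) the decrease is $0$ and the arc is non-strict.

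For each node $q'$, let $p_{q'}$ be false exactly at the tuples of values that arise in this way at the node $q'$, for some move and some time $t<n$. There are finitely many kinds of move, so each $p_{q'}$ is definable in $\M$ with parameter $z$. By Proposition~\ref{prop:induction}, the universe of $\M$ with $0$, $s$, $N$ and these predicates is a Henkin model.

The two axioms for $0$ and $s$ hold. By Lemma~\ref{lem:moves}, the values at the end of a move are the values at the start of another move. So every tuple at which some $p_{q'}$ is false has an $R_a$-successor, for some edge $a\colon q'\to q''$, at which $p_{q''}$ is false. This says that every $H_{q'}$ is true. Finally, $Q_0$ is nonempty, so $p_q$ is false at some tuple.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}[Classification of trace graphs]\label{thm:main}
For a descending trace graph $G$ the following are equivalent.
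\begin{enumerate}
\item $G$ is Hydra-free.
\item For all $\Sigma$ and $\Phi$, every conclusion of every cyclic proof of shape $G$ over $(\Sigma,\Phi)$ is provable in $\LKID(\Sigma,\Phi)$.
\item All descent sequents $I^c_q$ of $G$ are provable in $\LKID(\Sigma_G,\Phi_N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Lemma~\ref{lem:system} and Proposition~\ref{prop:empty}, the conclusions in (2) are true in every Henkin model. They are provable by Theorem~\ref{thm:henkin}. Statement (2) implies (3) by Lemma~\ref{lem:descent}. If (1) fails, then (3) fails by Proposition~\ref{prop:counter} and Theorem~\ref{thm:henkin}.
\end{proof}

\subsection{A Cyclic System Equivalent to $\LKID$}

\begin{cor}[Corrected Brotherston--Simpson conjecture]
For all $\Sigma$ and $\Phi$, a sequent is provable in $\LKID(\Sigma,\Phi)$ if and only if it has a cyclic proof of Hydra-free shape. No larger class of descending trace graphs has this property.
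\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it only remains to turn an $\LKID$ proof into a Hydra-free cyclic proof. The translation of Brotherston and Simpson \cite{BS} does this, as we now check.

Consider an induction inference with induction formulas $F_i$ for the mutually dependent predicates $P_i$. Let $M$ be the conjunction of the universally quantified implications expressed by its minor premises. By cut, the inference reduces to the sequents $M,P_i\mathbf y\vdash F_i\mathbf y$, with $\mathbf y$ fresh. Each of these is derived by one case rule on $P_i\mathbf y$ and an application of $M$. The buds are sequents of the same family, reached by substitution at the case-descendants.

Take these sequents as nodes with the single position $P_i\mathbf y$. Add one node without positions or incoming edges for the end-sequent. Every edge on a loop then has exactly one arc, which is strict. So the graph is descending, every thread is strict, and there is no fork. Hence there is no Hydra.
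\end{proof}

The next corollary gives two simple sufficient conditions.

\begin{cor}
The conclusions of a cyclic proof of descending shape $G$ are provable in $\LKID$ in each of the following cases:
\begin{enumerate}
\item traces never split, that is, every $\pi_a$ is injective;
\item every strongly connected component of $G$ that has an edge is a single cycle.
\end{enumerate}
\end{cor}

\begin{proof}
By Remark~\ref{rem:pump}(2) it suffices to exclude forks. In case (1), $\pi_u$ sends both heads to $j$, so they are equal. In case (2), the loops $ueev$ and $ueev'$ have a common power. The thread of $j$ in this power is unique, and at the end of the initial $u$ it passes through both heads. So again they are equal.
\end{proof}

\subsection{Continuous Choice of Traces}

The global trace condition says that a descending trace exists along every path. We show that explicit induction corresponds to a uniform way of finding one.

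Give the set of infinite paths of $G$ the product topology. A \emph{selector} consists of a time $t$, a closed set $D$ of infinite paths, and a continuous map $f$ that assigns to each $x\in D$ a trace along the tail of $x$ from time $t$. Continuity means that each position of $f(x)$ is determined, within $D$, by a finite prefix of $x$. The selector \emph{serves} $x$ if $x\in D$ and $f(x)$ has infinitely many strict arcs.

\begin{thm}
A trace graph is Hydra-free if and only if there are countably many selectors such that every infinite path is served by one of them.
\end{thm}

\begin{proof}
Let $G$ be Hydra-free. We use induction on the width. Let $S$ be a strongly connected component with an edge, and take $L$, $\Gd$ and $S^-$ from Section~\ref{sec:remove}. For a time $t$ and $(w,i)\in\Gd$, let $D$ be the closed set of paths whose tail from time $t$ begins with $w$ and stays in $S$. Taking successors repeatedly from $(w,i)$ gives a selector $f$ on $D$.

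Let $D'\subseteq D$ be the closed set on which $f(x)$ has no strict arc. For $x\in D'$, the tail from time $t+L$ is the sequence of labels of a path of $S^-$, and this path depends continuously on $x$. Composing with the selectors for $S^-$, which exist by Lemma~\ref{lem:reduce} and the induction hypothesis, gives countably many further selectors. They serve all of $D'$. Every infinite path $x$ belongs to some $D$. Either the corresponding $f$ serves $x$, or $x$ belongs to the set $D'$ for a later time and some pair of $\Gd$.

Conversely, suppose that $G$ has a Hydra, and let countably many selectors be given. We build a path $x$ as an infinite product of blocks $m$, $mu_je_j^kv_j$ and $mu_je_j^kv'_j$, with $k\ge2$. Every block begins with $m$ and keeps $C(m)$. So every infinite trace along $x$ from a block boundary follows the thread of one fixed element of $C(m)$. If that element is not a body, the trace has no strict arc.

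We defeat the selectors one at a time. Let $p$ be the product built so far, and let $(t,D,f)$ be the next selector. Padding with $m$, we may assume that $|p|\ge t$. If $pm^\omega\notin D$, some prefix $pm^n$ already excludes $x$ from $D$, and we adopt it. Otherwise some prefix $pm^n$ determines the position $j$ of $f(x)$ at time $|p|$, and we adopt that prefix. If $j$ is not a body, the selector cannot serve $x$.

If $j$ is a body, consider the path $pm^{n}mu_je_j^\omega$. Some prefix $pm^{n}mu_je_j^k$ with $k\ge2$ either excludes $x$ from $D$, or determines the position $h$ of $f(x)$ at the end of this $u_j$. In the first case complete the block in either way. In the second case complete it by $v_j$ or $v'_j$ so that the thread of $j$ passes through a head other than $h$. Then $f(x)$ cannot exist, so $x\notin D$. Thus no selector serves $x$.
\end{proof}

\subsection{Deciding the Criterion}

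\begin{thm}
Deciding whether a trace graph is Hydra-free is PSPACE-complete. It remains PSPACE-hard for descending graphs.
\end{thm}

\begin{proof}
The \emph{summary} of a path consists of its endpoints, its parent function, and the information which of its traces are strict. Summaries have polynomial size and can be composed. Whether given paths form a Hydra depends only on their summaries, and a Hydra involves at most four paths for each body, in addition to $m$. We can guess these paths edge by edge and keep only their summaries. Savitch's theorem gives the upper bound.

For hardness, consider the question whether a partial map $g$ on $\{0,1\}^n$, given by a Boolean circuit, has a periodic point. This is PSPACE-hard. Indeed, let $g$ perform one step of a polynomial space machine equipped with a step counter. Let it return to the initial configuration on acceptance, and be undefined on rejection or overflow. Every cycle of $g$ then passes through the initial configuration, so there is a cycle exactly when the machine accepts.

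Evaluate the circuit gate by gate in repeated rounds, with one Boolean variable for each input and each gate. After each round, copy the outputs to the inputs, or stop if $g$ is undefined. This gives a control graph of polynomial size in which every edge is an \emph{access} $(k,b,b')$: it reads $b$ from the variable $k$ and writes $b'$ there. We arrange that every loop accesses every variable. Call a loop \emph{consistent} if, going round it cyclically, each value read from a variable is the value last written there. Then $g$ has a periodic point exactly when there is a consistent loop.

Give every node the positions $(k,0)$ and $(k,1)$ for each variable $k$. On an access $(k,b,b')$, both $(k,0)$ and $(k,1)$ have the parent $(k,b)$, and the arc into $(k,\beta)$ is strict exactly when $\beta\ne b'$. Every other position is its own parent, by a non-strict arc. Every loop is now idempotent, with exactly one core position for each variable. The thread of that position always records the next value to be read. So all threads of a loop are non-strict exactly when the loop is consistent.

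Finally add two positions $x$ and $y$, and replace each edge by three copies that act on $x,y$ as the edges $\mathsf d,\mathsf l,\mathsf r$ of Example~\ref{exa:two}. The resulting graph is descending because $G_2$ is. The core position of a variable has no fork, since its two heads would be distinct core positions of $e$ for the same variable. So if there is a Hydra, its loop $m$ is consistent. Conversely, let $w$ be a consistent loop. Let $m=u=v$ be its version with $\mathsf l$ throughout, $e$ its version with $\mathsf d$, and $v'$ its version with $\mathsf r$. These form a Hydra with the single body $x$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} settles the Brotherston--Simpson conjecture separately for every trace graph. The conjecture holds when the graph has no Hydra, and otherwise it fails already over the natural numbers. In this sense the mechanism found by Berardi and Tatsuta is the only way in which a trace graph can take a cyclic proof beyond explicit induction.

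The classification concerns what follows from the trace graph alone. A particular proof whose graph has a Hydra may still have a conclusion provable in $\LKID$, for example when its hypotheses provide arithmetic. We have also read non-strict arcs as promising only that there is no increase. We leave open the finer classification in which some arcs promise equality, and the question whether the positive half holds for intuitionistic logic.

\begin{thebibliography}{99}

\bibitem{BL} A.~M. Ben-Amram and C.~S. Lee. Program termination analysis in polynomial time. \emph{ACM Transactions on Programming Languages and Systems} 29(1), 2007.

\bibitem{BLO} S.~Berardi, U.~de'Liguoro and D.~Osorio-Valencia. Global trace condition for injective transition graphs. arXiv:2611.04788, 2026.

\bibitem{BT17} S.~Berardi and M.~Tatsuta. Equivalence of inductive definitions and cyclic proofs under arithmetic. In \emph{LICS}, 2017.

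\bibitem{BT} S.~Berardi and M.~Tatsuta. Explicit induction is not equivalent to cyclic proofs for classical logic with inductive definitions. \emph{Logical Methods in Computer Science} 15(3):10, 2019.

\bibitem{Br} J.~Brotherston. \emph{Sequent Calculus Proof Systems for Inductive Definitions}. PhD thesis, University of Edinburgh, 2006.

\bibitem{BS} J.~Brotherston and A.~Simpson. Sequent calculi for induction and infinite descent. \emph{Journal of Logic and Computation} 21(6):1177--1216, 2011.

\bibitem{Das} A.~Das. On the logical complexity of cyclic arithmetic. \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem{FKVW} S.~Fogarty, O.~Kupferman, M.~Y. Vardi and T.~Wilke. Profile trees for B\"uchi word automata, with application to determinization. \emph{Information and Computation} 245, 2015.

\bibitem{Ga} H.~Gaifman. On local and non-local properties. In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, pages 105--135. North-Holland, 1982.

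\bibitem{GO} L.~Grotenhuis and D.~Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.

\bibitem{LJB} C.~S. Lee, N.~D. Jones and A.~M. Ben-Amram. The size-change principle for program termination. In \emph{POPL}, 2001.

\bibitem{LW} G.~E. Leigh and D.~Wehr. Unravelling cyclic first-order arithmetic. arXiv:2507.20865, 2025.

\bibitem{ML} P.~Martin-L\"of. Hauptsatz for the intuitionistic theory of iterated inductive definitions. In \emph{Proceedings of the Second Scandinavian Logic Symposium}, pages 179--216. North-Holland, 1971.

\bibitem{Si} A.~Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. In \emph{FoSSaCS}, 2017.

\bibitem{SD} C.~Sprenger and M.~Dam. On the structure of inductive reasoning: circular and tree-shaped proofs in the $\mu$-calculus. In \emph{FoSSaCS}, 2003.

\end{thebibliography}

\end{document}
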